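# The sharp order of intrinsic linking and knotting in complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flapan, Mellor and Naimi proved that every embedding of a sufficiently large complete graph in $\mathbb R^3$ contains an $n$-component link whose pairwise linking numbers, and whose components' second Conway coefficients, are all at least $\alpha$ in absolute value. Their proof needs a number of vertices that is at least a tower of exponentials. We show that polynomially many vertices suffice, and that the least sufficient number has order exactly $(n^4\alpha^2/\log n)^{1/3}$ once $\alpha$ exceeds a fixed power of $n$. We can also prescribe all the linking numbers modulo any power of 2, which answers a question from their paper.

## 1. Introduction

All embeddings are piecewise linear, and $a_2$ denotes the second coefficient of the Conway polynomial. For $n\ge2$ and $\alpha\ge1$, let $R(n,\alpha)$ be the least $N$ such that every embedding of $K_N$ in $\mathbb R^3$ contains an oriented link $Q_1\cup\dots\cup Q_n$ with $|\mathrm{lk}(Q_i,Q_j)|\ge\alpha$ and $|a_2(Q_i)|\ge\alpha$ for all $i\ne j$.

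### Previous results

The following are the best results I know of.

- Flapan, Mellor and Naimi [FMN, Theorem 2] proved that $R(n,\alpha)$ is finite. Their proof iterates an exponential function at least $n$ times. I know of no better bound for general $n$.
- For a single two-component link or a single knot, Shirai and Taniyama [ST] improved the bounds of Flapan [F]. They showed that $K_{6\cdot2^k}$ forces $|\mathrm{lk}|\ge2^k$ and that $K_{48\cdot 2^k}$ forces $|a_2|\ge4^k$. Thus $K_N$ was known to force linking of order $N$ and knotting of order $N^2$. Morishita and Nikkuni [MN] obtained linking of order $N$ for Hamiltonian links.
- Tuffley [T] showed that all pairwise linking numbers can be made nonzero multiples of a given integer, with no condition on knotting.
- Before their Lemma 1, the authors of [FMN] ask whether all pairwise linking numbers can be made odd. They prove this for complete bipartite linking patterns.

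### New results

Throughout, $c$ and $C$ are positive absolute constants, which may change from line to line.

**Theorem 1.** *Let $n\ge2$, let $q\ge2$ be a power of $2$, and choose any residues $\gamma_{ij}\in\mathbb Z/q$ for $1\le i<j\le n$. If $N\ge(nq)^C$, then every embedding of $K_N$ in $\mathbb R^3$ contains an oriented link $Q_1\cup\dots\cup Q_n$ such that*
$$|\mathrm{lk}(Q_i,Q_j)|\ge c\,\frac{N^{3/2}\sqrt{\log n}}{n^2},\qquad \mathrm{lk}(Q_i,Q_j)\equiv\gamma_{ij}\pmod q$$
*for all $i<j$, and*
$$|a_2(Q_i)|\ge c\,\frac{N^3\log n}{n^3}\quad\text{for all } i.$$

**Theorem 2.** *For every $N$ there is an embedding of $K_N$ with both of the following properties.*

*(a) Every link in it with $n\ge2$ components satisfies*
$$\sum_{i<j}|\mathrm{lk}(Q_i,Q_j)|\le C\big(N^{3/2}\sqrt{\log n}+nN\big).$$

*(b) Every cycle $Q$ with $k$ vertices satisfies $|a_2(Q)|\le Ck^3\log(eN/k)$.*

Some component of an $n$-component link has at most $N/n$ vertices. So each of the two inequalities in Theorem 1 is best possible up to an absolute constant, uniformly in $n$ and $N$. In particular, the largest linking number forced by $K_N$ has order exactly $N^{3/2}$, and the largest forced $|a_2|$ has order exactly $N^3$.

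**Corollary 3.** *For all $n\ge2$ and $\alpha\ge1$ we have $R(n,\alpha)\le Cn^{10}\alpha^{2/3}$. For $\alpha\ge n^C$,*
$$c\left(\frac{n^4\alpha^2}{\log n}\right)^{1/3}\le R(n,\alpha)\le C\left(\frac{n^4\alpha^2}{\log n}\right)^{1/3}.$$

Taking $q=2$ and $\gamma_{ij}=1$ in Theorem 1 answers the question of [FMN].

Residues cannot be prescribed freely for any modulus other than a power of 2. For odd $\ell$, replacing every crossing of a diagram by $\ell$ half twists multiplies all linking numbers by $\ell$. This observation is due to Nikkuni; see [AKS, §4].

We do not determine the order of $R(n,\alpha)$ for $\alpha<n^C$, and our results do not include Tuffley's theorem for moduli with an odd factor.

## 2. Conventions and tools

A *cycle* is an oriented simple closed curve in the graph, and *disjoint* means vertex-disjoint. A *packing* is a family of disjoint triangles. We add cycles as 1-chains. The linking number is symmetric and bilinear on closed 1-chains supported on disjoint vertex sets. A cycle with $k$ vertices is a sum of $k-2$ triangles on those vertices. We write $|x|$ for the Euclidean norm and $\|A\|$ for the operator norm.

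We use the following published results.

**(CG)** [CG] In any embedding of $K_6$, the sum of the linking numbers of the ten pairs of disjoint triangles is odd.

**(TY)** [TY], as used in [FMN, Lemma 4]. Double each edge of a 4-cycle, and let $B_1,\dots,B_4$ be the resulting 2-cycles in cyclic order. In any embedding, the sixteen Hamiltonian cycles $Q$ satisfy $\sum_Q|a_2(Q)|\ge|\mathrm{lk}(B_1,B_3)\,\mathrm{lk}(B_2,B_4)|$.

**(PV)** [PV] For a based knot diagram, $a_2=\sum\mathrm{sign}(p)\,\mathrm{sign}(p')$. The sum is over pairs of crossings met in the order: over $p$, under $p'$, under $p$, over $p'$.

**(LO)** [E] If an affine function $F$ of independent fair bits has at least $t$ coefficients of absolute value at least $M>0$, then $\mathbb P(|F|<M/2)\le t^{-1/2}$.

**(G)** Grothendieck's theorem [P, §2]. Suppose a real matrix $A$ satisfies $|x^TAy|\le\Lambda$ whenever $\|x\|_\infty,\|y\|_\infty\le1$. Then there are probability vectors $\pi,\pi'$ such that, for all real $x,y$,
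$$|x^TAy|\le2\Lambda\Big(\sum_u\pi_ux_u^2\Big)^{1/2}\Big(\sum_v\pi'_vy_v^2\Big)^{1/2}.$$

We also use the Paley–Zygmund inequality, and the inequalities of Hoeffding, McDiarmid and Efron–Stein [BLM]. Finally, we use the Poincaré inequality for the cube: an $L$-Lipschitz function of a uniform point of $[0,1]^k$ has variance at most $L^2$.

## 3. Necklaces and residues

The following way of joining cycles is used in [FMN]. Let $B_1,\dots,B_t$ be disjoint cycles, with $t\ge2$. Choose an edge $b_s\to a_s$ of each $B_s$, and let $W$ be the cycle $a_1b_1a_2b_2\cdots a_tb_t$. For every $x\in\{0,1\}^t$, the chain
$$Q(x)=W+\sum_s x_sB_s$$
is a cycle. We call this family a *necklace*, with *base* $W$, *beads* $B_s$ and *switches* $x_s$.

**Lemma 4.** *Any $12r$ vertices of an embedded complete graph contain disjoint triangles $S_1,\dots,S_r,T_1,\dots,T_r$ such that the matrix $(\mathrm{lk}(S_a,T_b))$ is invertible modulo $2$.*

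*Proof.* Work over $\mathbb F_2$. Let $\rho\le r$ be largest such that a family of this kind exists with $\rho$ in place of $r$, and let $H$ be its matrix. Suppose that $\rho<r$, and let $U$ be the set of unused vertices.

For closed chains $Z,Z'$ in $U$, put
$$\varphi(Z)=(\mathrm{lk}(Z,T_b))_b,\qquad \psi(Z)=(\mathrm{lk}(S_a,Z))_a,\qquad \beta(Z,Z')=\varphi(Z)^TH^{-1}\psi(Z').$$
Adjoining disjoint triangles $S,T$ in $U$ to the family gives a matrix with determinant $\mathrm{lk}(S,T)-\beta(S,T)$. By maximality,
$$\mathrm{lk}(S,T)=\beta(S,T)\quad\text{for all disjoint triangles } S,T \text{ in } U.\tag{1}$$

Put $\theta=(\varphi,\psi)$, which takes values in $\mathbb F_2^{2\rho}$. Take a maximal packing $\{P_l\}$ in $U$ whose vectors $\theta(P_l)$ are linearly independent. It has at most $2\rho$ members. We have now used at most $12\rho$ vertices, so we can choose a set $U'$ of six more.

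Let $S,T$ be any triangles in $U'$, possibly intersecting. The expression $\beta(S,Z)+\beta(Z,S)$ is a linear function of $\theta(Z)$, and by (1) it vanishes for each $Z=P_l$. By maximality, $\theta(T)$ is in the span of the $\theta(P_l)$. Hence $\beta(S,T)=\beta(T,S)$.

Fix $v\in U'$. For an edge $e$ in $U'$, let $\hat e$ be the triangle spanned by $e$ and $v$, with $\hat e=0$ if $v\in e$. Every triangle $S$ in $U'$ equals $\sum_{e\subset S}\hat e$. By (1), the sum of the ten linking numbers in $U'$ is
$$\sum_{\{S,T\}}\ \sum_{e\subset S,\ f\subset T}\beta(\hat e,\hat f).$$
Each unordered pair of disjoint edges occurs exactly twice. Since $\beta$ is symmetric here, the sum is $0$, contradicting (CG). ∎

From now on $q\ge2$ is a power of 2, and
$$r=2n^2q^3,\qquad \delta=\frac1{256\,qn^2}.$$

**Lemma 5.** *Consider $n$ disjoint necklaces. Some switches may be fixed. The others, called free, are independent fair bits. Let $Q_1,\dots,Q_n$ be the resulting random cycles. Assume:*

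1. *Each necklace has four free beads $B_1,\dots,B_4$, occurring in this order, with $|\mathrm{lk}(B_1,B_3)|\ge M$ and $|\mathrm{lk}(B_2,B_4)|\ge M$.*
2. *For $i<j$ we have $\mathbb P(|\mathrm{lk}(Q_i,Q_j)|<\alpha)\le\delta$.*
3. *For $i<j$ there are $r$ free beads of necklace $i$ and $r$ free beads of necklace $j$ whose $r\times r$ linking matrix is invertible modulo $2$.*

*Then, for any residues $\gamma_{ij}$, some outcome satisfies $|a_2(Q_i)|\ge M^2/16$ for all $i$, and $|\mathrm{lk}(Q_i,Q_j)|\ge\alpha$ and $\mathrm{lk}(Q_i,Q_j)\equiv\gamma_{ij}\pmod q$ for all $i<j$.*

*Proof.* Let $E_i$ be the event $|a_2(Q_i)|\ge M^2/16$, and let $E=\bigcap_iE_i$. Fix all switches of necklace $i$ except the four in hypothesis 1, and contract the four paths joining those beads. Then (TY) gives $\mathbb P(E_i)\ge1/16$. The $E_i$ are independent, so $\mathbb P(E)\ge16^{-n}$.

Let $F_{ij}$ be the event $|\mathrm{lk}(Q_i,Q_j)|<\alpha$. By independence,
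$$\mathbb P(E\cap F_{ij})\le\delta\prod_{k\ne i,j}\mathbb P(E_k)\le256\,\delta\,\mathbb P(E).\tag{2}$$

Put $\nu=\binom n2$ and $\zeta=e^{2\pi\sqrt{-1}/q}$. The event $\Pi$ that all the congruences hold has indicator
$$q^{-\nu}\sum_{a\in(\mathbb Z/q)^\nu}\chi_a,\qquad \chi_a=\prod_{k<l}\zeta^{a_{kl}(\mathrm{lk}(Q_k,Q_l)-\gamma_{kl})}.$$

We need a version of Lindsey's lemma. Suppose that $a_{kl}\ne0$. Let $F$ be a product of functions bounded by 1, none of which depends on both necklace $k$ and necklace $l$. We claim that
$$|\mathbb E\,F\chi_a|\le e^{-r/q^2}.\tag{3}$$

Let $y,z\in\{0,1\}^r$ be the switches given by hypothesis 3 for the pair $k,l$, let $H$ be their linking matrix, and fix all other switches. Then $F\chi_a=f(y)g(z)\zeta^{a_{kl}y^THz}$ with $|f|,|g|\le1$. Let $z'$ be an independent copy of $z$. Cauchy–Schwarz bounds the squared modulus of the conditional expectation by
$$\mathbb E_{z,z'}\big|\mathbb E_y\,\zeta^{a_{kl}y^TH(z-z')}\big|=\mathbb E_{z,z'}\prod_{u=1}^r\Big|\cos\frac{\pi a_{kl}(H(z-z'))_u}{q}\Big|.$$
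The vector $H(z-z')$ is uniformly distributed modulo 2. Odd numbers are units modulo $q$, so each odd coordinate contributes a factor of at most $\cos(\pi/q)$. The last expectation is therefore at most
$$\Big(\frac{1+\cos(\pi/q)}2\Big)^r=\cos^{2r}\frac{\pi}{2q}\le e^{-2r/q^2}.$$
This proves (3).

Apply (3) to $F=1_E$ for all $a\ne0$. Apply it to $F=1_E1_{F_{ij}}$ for all $a$ except the $q$ vectors supported on the coordinate $ij$, and use (2) for those. This gives
$$\begin{aligned}\mathbb P(E\cap\Pi)-\sum_{i<j}\mathbb P(E\cap\Pi\cap F_{ij})&\ge q^{-\nu}\,\mathbb P(E)(1-256\,\delta q\nu)-(\nu+1)e^{-r/q^2}\\&\ge\tfrac12q^{-\nu}16^{-n}-(\nu+1)e^{-2n^2q}.\end{aligned}$$
The last quantity is positive, because $2(\nu+1)q^\nu16^n\le q^{2\nu+4n+1}<q^{3n^2}<e^{2n^2q}$. ∎

By Lemma 4, hypothesis 3 can be arranged by adding triangles, on at most $12r\binom n2\le12n^4q^3$ spare vertices, as free beads. We call them *tuning triangles*. Taking $\alpha=0$, $M=1$ and $q=2$ already shows that $96n^4+12n$ vertices force every mod 2 linking pattern on $n$ components.

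Put
$$t=16/\delta^2,\qquad p=n^2t^2=2^{40}q^4n^{10}.$$

**Proposition 6.** *Suppose an embedded complete graph contains $p$ disjoint two-component links with $|\mathrm{lk}|\ge M>0$, and $12n^4q^3$ further vertices. Then it contains an $n$-component link with any prescribed linking numbers modulo $q$, with all $|\mathrm{lk}(Q_i,Q_j)|\ge M/8$ and all $|a_2(Q_i)|\ge M^2/16$.*

*Proof.* Take $2t$ of the links, say $A_s\cup B_s$, and form a necklace $Q(x)$ with beads $B_s$. Flipping $x_s$ changes $\mathrm{lk}(Q(x),A_s)$ by at least $M$. So for random $x$ we have $|\mathrm{lk}(Q(x),A_s)|\ge M/2$ with probability at least $1/2$. For some $x$, this inequality holds for at least $t$ indices $s$. Call that $Q(x)$ a *ring*, and $t$ of these $A_s$ its *keys*.

For each pair $i<j$, build $t$ rings from unused links. Make the rings beads of necklace $j$, and their keys beads of necklace $i$. Give each necklace two more of the links, interleaved as in hypothesis 1 of Lemma 5, and add tuning triangles. We have used $2t^2\binom n2+2n\le p$ links. Let all switches be free.

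Fix $i<j$. By (LO), each ring $B$ of this pair has $|\mathrm{lk}(Q_i,B)|<M/4$ with probability at most $t^{-1/2}$. By Markov's inequality, this happens for more than half of the $t$ rings with probability at most $2t^{-1/2}$. For any other value of $Q_i$, (LO) applied to the switches of necklace $j$ bounds the conditional probability of $|\mathrm{lk}(Q_i,Q_j)|<M/8$ by $(t/2)^{-1/2}$. The total is at most $4t^{-1/2}=\delta$, so Lemma 5 applies. ∎

## 4. Proof of Theorem 1

Either Proposition 6 applies directly, or all linking numbers in a large part of the graph obey an upper bound. In the second case, that upper bound makes a random construction concentrate. The exponent $3/2$ arises as in the Gale–Berlekamp switching game: one set of triangles gets random signs, and a second set responds to them. The factor $\sqrt{\log n}$ appears because each responding triangle also chooses which component to join.

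**Lemma 7.** *Let $d\ge4$ and let $\Omega$ be an orthogonal $d\times d$ matrix. Let $X_v=\rho_v\xi_v$, where $\rho_v$ is uniform on $[0,1]$, $\xi_v$ is uniform on $\{\pm e_1,\dots,\pm e_d\}$, and all these variables are independent. If at least $s\ge Cd^3$ of the integers $a_v$ are nonzero, then*
$$\mathbb E\Big\|\Omega\sum_va_vX_v\Big\|_\infty\ge c\sqrt{\frac{s\log d}{d}}.$$

*Proof.* The expectation is convex and even in each $a_v$, so it is nondecreasing in $|a_v|$. By this and Jensen's inequality in the $\rho_v$, it is at least $\frac12\mathbb E\|\Omega z\|_\infty$, where $z=\xi_1+\dots+\xi_s$.

For $|\theta|\le1$,
$$\mathbb E\,e^{\langle\theta,z\rangle}=\Big(\frac1d\sum_j\cosh\theta_j\Big)^s=\exp\Big(\frac{s|\theta|^2}{2d}+O(s|\theta|^4)\Big).$$
Put $\lambda=\sqrt{d\log d/s}$ and $F=\sum_ie^{\lambda(\Omega z)_i}$. For large $C$, the number $s\lambda^4$ is as small as we wish. The rows of $\Omega$ are orthonormal, so
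$$\mathbb EF\ge0.99\,d^{3/2},\qquad \mathbb EF^2\le1.01\big(d\cdot d^2+d(d-1)\cdot d\big)\le3d^3.$$
By Paley–Zygmund, $F\ge\frac34d^{3/2}$ with probability at least $c$. On that event, $\lambda\|\Omega z\|_\infty\ge\log(\frac34\sqrt d)\ge\frac14\log d$. ∎

Fix an embedding of $K_N$ with $N\ge(nq)^C$. We write $O^*(F)$ for a quantity of absolute value at most $(nq)^{C_0}F$, where $C_0$ is absolute and independent of the exponent $C$ in the hypothesis. That exponent is chosen last.

### Step 0. A dichotomy

Take a maximal family of disjoint two-component links, each with at most $N/(2p)$ vertices and with $|\mathrm{lk}|\ge N^{3/2}$. If it has at least $p$ members, then $p$ of them leave at least $N/2$ vertices unused, and Proposition 6 finishes the proof.

Otherwise the set $U$ of unused vertices has size at least $N/2$. Every two-component link in $U$ with at most $N/(2p)$ vertices has $|\mathrm{lk}|<N^{3/2}$.

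Consider two packings in $U$ that are disjoint from each other. Split each into at most $8p$ groups of at most $N/(12p)$ triangles. The sum of a group is either one triangle or a difference $Q(1,\dots,1)-Q(0,\dots,0)$ of two cycles on the vertices of the group. So the sums of the two packings have linking number at most $256p^2N^{3/2}$ in absolute value.

Set $\mathrm{lk}(S,T)=0$ when the triangles $S,T$ meet. For arbitrary packings $\mathcal S,\mathcal T$ in $U$ and coefficients $x_S,y_T\in[-1,1]$, we claim that
$$\Big|\sum_{S\in\mathcal S,\,T\in\mathcal T}x_Sy_T\,\mathrm{lk}(S,T)\Big|\le\Lambda:=2^{14}p^2N^{3/2}=O^*(N^{3/2}).\tag{4}$$
It suffices to treat coefficients $\pm1$, which can be absorbed into the orientations. Colour the vertices red or blue at random, and keep the all-red $S$ and the all-blue $T$. A disjoint pair survives with probability $1/64$, and an intersecting pair never survives. Taking expectations in the preceding bound proves (4).

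### Step 1. A well-behaved packing

We find a set $V\subset U$ and a packing $T_1,\dots,T_m$ in $V$, with linking matrix $A=(\mathrm{lk}(T_u,T_v))$, such that:

- **(A1)** $\mathrm{lk}(S,S')=O^*(N^{1/2})$ for all triangles $S,S'$ in $V$.
- **(A2)** $\sum_u|\mathrm{lk}(S,T_u)|=O^*(N)$ for every triangle $S$ in $V$.
- **(A3)** $\|A\|=O^*(N^{1/2})$.
- **(A4)** $A$ has at least $cN^2$ nonzero entries, and at least $N/10$ vertices of $V$ lie on no $T_u$.

Put $m_0=\lfloor N/24\rfloor$ and $h=\lfloor m_0/1000\rfloor$.

There cannot be $h$ mutually disjoint pairs of triangles in $U$ that each have $|\mathrm{lk}|>\Lambda/h$. Indeed, orient each pair to link positively, give both its members the same independent random sign, and take expectations in (4). Delete the vertices of a maximal family of such pairs. At least $N/4$ vertices remain, and they satisfy (A1).

Choose a uniformly random packing $T_1,\dots,T_{m_0}$ on the remaining vertices. By (CG), each off-diagonal entry of its linking matrix is nonzero with probability at least $1/10$. Fix a packing with at least $m_0(m_0-1)/10$ nonzero entries.

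Call a triangle $S$ *heavy* if $\sum_u|\mathrm{lk}(S,T_u)|>2\Lambda/\sqrt h$. There is no packing of $h$ heavy triangles. If there were, we could apply (4) and (G) to its linking matrix against the $T_u$. A row with $\pi_S\le1/h$ would then have $\ell^1$-norm at most $2\Lambda/\sqrt h$. Delete the vertices of a maximal packing of heavy triangles, and call the remaining set $V$. Discard the at most $3h$ triangles $T_u$ that lost a vertex. This gives (A2).

Finally, apply (G) to the linking matrix of the surviving $T_u$. Discard the at most $2h$ indices with $\max(\pi_u,\pi'_u)>1/h$. The remaining matrix $A$ has norm at most $2\Lambda/h$, which gives (A3).

We have lost at most $10hm_0\le m_0^2/100$ entries, and at least $N/4-3h-3m_0\ge N/10$ vertices of $V$ are unused. So (A4) holds. Note that $A$ is a symmetric integer matrix with zero diagonal.

### Step 2. A fractional assignment

Let $d$ be the power of 2 with $2n\le d<4n$. Partition $\{1,\dots,m\}$ into sets $I,J,I',J'$ so that the blocks $A_{I\times J}$ and $A_{I'\times J'}$ both have at least $cN^2$ nonzero entries. A random partition does this with high probability: each count has mean at least $cN^2$ and, by Efron–Stein, variance $O(N^3)$. Each of the two blocks then has at least $cN$ rows with at least $cN$ nonzero entries.

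Identify the coordinates of $\mathbb R^d$ with $\mathbb F_2^{\log_2d}$, and let $\Omega_{kl}=d^{-1/2}(-1)^{k\cdot l}$. This is the normalized Sylvester–Hadamard matrix. It is symmetric and orthogonal.

Let $K$ be the unit $\ell^1$-ball in $\mathbb R^d$. Let $\eta:[0,1]\to K$ be a path of constant speed $4d$ that runs from $0$ to each point $\pm e_k$ and back. For $v\in J$, put $X_v=\eta(\omega_v)$, where the $\omega_v$ are independent and uniform on $[0,1]$. These vectors have the distribution in Lemma 7. For $u\in I$, put
$$w_u=\Omega\sum_{v\in J}A_{uv}X_v.$$
By Lemma 7, at least $cN$ indices $u$ satisfy $\mathbb E\|w_u\|_\infty\ge\tau$, where $\tau=c\sqrt{N\log d/d}$.

Let $f(w)$ be the point of $K$ nearest to $w/\tau$, and put $Y_u=f(w_u)$. The map $f$ is $\tau^{-1}$-Lipschitz and commutes with signed permutation matrices. The point $f(w)$ maximizes $\langle y,w\rangle-\tau|y|^2/2$ over $y\in K$. Comparing it with $y=0$ and $y=\pm e_k$ gives
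$$\langle f(w),w\rangle\ge\max\{0,\ \|w\|_\infty-\tau/2\}.\tag{5}$$

We now compute expectations by symmetry. Define signed permutation matrices by $D_ae_k=(-1)^{a\cdot k}e_k$ and $P_ae_k=e_{k+a}$. They satisfy $D_a\Omega=\Omega P_a$ and $P_a\Omega=\Omega D_a$. The law of each $X_v$ is invariant under signed permutations. Hence the joint law of the $w_u$ is unchanged when the same $D_a$, or the same $P_a$, is applied to all of them.

It follows that the two matrices
$$\mathbb E\sum_{u\in I}Y_uw_u^T,\qquad \mathbb E\sum_{u,u'\in I}A_{uu'}Y_uY_{u'}^T$$
commute with all $D_a$ and $P_a$. Commuting with the $D_a$ makes a matrix diagonal, and commuting also with the $P_a$ makes it scalar. So both matrices are scalar. Write the first as $\kappa\,\mathrm{Id}$. Taking its trace and using (5), we get $\kappa d\ge cN\tau$. Thus
$$\mathbb E\sum_{u\in I,\,v\in J}A_{uv}Y_uX_v^T=\kappa\Omega,\qquad \kappa\ge c\Phi,\qquad\text{where }\ \Phi=(N/n)^{3/2}\sqrt{\log n}.$$
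Also $\mathbb EX_v=0$, and $\mathbb EY_u=0$ because $f$ is odd. Since $A$ has zero diagonal, $\mathbb E\sum_{v,v'\in J}A_{vv'}X_vX_{v'}^T=0$.

Repeat this construction independently on $I',J'$, with the identity matrix in place of $\Omega$. The same argument gives vectors $Y'_u,X'_v$ and a number $\kappa'\ge c\Phi$.

Form an $m\times4d$ matrix $\Xi$ whose columns are divided into four blocks of $d$, corresponding to $I,J,I',J'$. Row $u$ contains $Y_u$, $X_u$, $Y'_u$ or $X'_u$ in the block of its class, and zeros elsewhere. Every row has $\ell^1$-norm at most 1. The blocks of $\Xi^TA\Xi$ that pair primed with unprimed vectors have mean zero by independence. So, off the main diagonal, $\mathbb E\,\Xi^TA\Xi$ agrees with
$$G=\begin{pmatrix}0&\kappa\Omega&0&0\\ \kappa\Omega&0&0&0\\0&0&0&\kappa'\,\mathrm{Id}\\0&0&\kappa'\,\mathrm{Id}&0\end{pmatrix}.$$

By (A3), $\|A\|/\tau=O^*(1)$. Hence $\Xi$, with the Frobenius norm, is an $O^*(1)$-Lipschitz function of $(\omega_v)_{v\in J\cup J'}$. Its columns have length at most $\sqrt N$. So each entry of $\Xi^TA\Xi$ has Lipschitz constant $O^*(\|A\|\sqrt N)=O^*(N)$. By the Poincaré inequality, its variance is $O^*(N^2)$. There are only $16d^2$ entries, so we can fix an outcome with
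$$(\Xi^TA\Xi)_{kl}=G_{kl}+O^*(N)\qquad(k\ne l).$$

### Step 3. Rounding

Round the rows of $\Xi$ independently. Row $u$ becomes $\mathrm{sgn}(\Xi_{uk})e_k$ with probability $|\Xi_{uk}|$, and becomes zero with the remaining probability. Call the result $\widehat\Xi=\Xi+\Delta$. The rows of $\Delta$ are independent and centred, with entries in $[-1,1]$.

With subscripts denoting columns, the $(k,l)$ entry of $\Xi^TA\Xi$ changes by
$$\Delta_k^TA\Xi_l+\Xi_k^TA\Delta_l+\Delta_k^TA\Delta_l.$$
The first two terms have second moment at most $N\|A\|^2$. In the third, the summands belonging to different unordered pairs $\{u,v\}$ are centred and uncorrelated. Its second moment is therefore $O(\sum A_{uv}^2)=O(N\|A\|^2)$. All three second moments are $O^*(N^2)$.

So we can fix a rounding for which the chains $Z_k=\sum_u\widehat\Xi_{uk}T_u$ satisfy
$$\mathrm{lk}(Z_k,Z_l)=G_{kl}+O^*(N)\qquad(k\ne l).\tag{6}$$
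The $Z_k$ are the sums of $4d$ mutually disjoint packings. None is empty, because each row of $G$ has an entry of absolute value at least $c\Phi/\sqrt d$, which exceeds the error in (6).

### Step 4. Turning each packing into one cycle

Write $Z_k=S_1+\dots+S_g$, with signs absorbed into the orientations. Label each $S_s$ as $a_s\to b_s\to c_s\to a_s$, choosing one of the three rotations uniformly. All these choices, for all $k$, are independent. Let $L_k$ be the cycle
$$a_1b_1a_2b_2\cdots a_gb_g\,c_gc_{g-1}\cdots c_1.$$

Each of the edges $a_s\to b_s$, $b_g\to c_g$ and $c_1\to a_1$ has expectation equal to one third of its triangle. The expectations of $b_s\to a_{s+1}$ and $c_{s+1}\to c_s$ cancel. Hence
$$\mathbb EL_k=\tfrac13(Z_k+S_1+S_g).\tag{7}$$
By independence, (6) and (A2),
$$\mathbb E\,\mathrm{lk}(L_k,L_l)=G_{kl}/9+O^*(N)\qquad(k\neq l).$$

As a chain, $L_k$ is $Z_k$ plus the quadrilaterals $c_sb_sa_{s+1}c_{s+1}$ for $1\le s<g$. Split each quadrilateral into two triangles and sort them by the parity of $s$. This writes $L_k$ as the sum of at most five packings on its own vertices. Also, changing the rotation of $S_s$ changes $L_k$ by a chain $\varepsilon_s$ that is a sum of at most eight triangles on the vertices of $S_{s-1},S_s,S_{s+1}$.

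Let $\Gamma_k$ be the maximum of $|\mathrm{lk}(S,L_k)|$ over triangles $S$ in $V$ disjoint from $Z_k$. For fixed $S$, the mean of $\mathrm{lk}(S,L_k)$ is $O^*(N)$ by (7) and (A2). Changing one rotation changes it by $O^*(N^{1/2})$, by (A1). McDiarmid's inequality and a union bound over at most $N^3$ triangles give
$$\mathbb E\,\Gamma_k=O^*(N\sqrt{\log N}).$$

Now let $l\ne k$. We have $|\mathrm{lk}(\varepsilon_s,L_l)|\le8\Gamma_l$ for each $s$. Sorting by $s$ modulo 3, the triangles of all the $\varepsilon_s$ form at most 24 packings. So (4) gives $\sum_s|\mathrm{lk}(\varepsilon_s,L_l)|\le120\Lambda$, and therefore
$$\sum_s\mathrm{lk}(\varepsilon_s,L_l)^2\le960\,\Lambda\Gamma_l.$$
The same holds with $k$ and $l$ exchanged. By Efron–Stein,
$$\mathrm{Var}\,\mathrm{lk}(L_k,L_l)\le C\Lambda\,\mathbb E(\Gamma_k+\Gamma_l)=O^*(N^{5/2}\sqrt{\log N})=O^*(N^{8/3}).$$
By Markov's inequality we can fix the rotations so that, for all $k\ne l$,
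$$\mathrm{lk}(L_k,L_l)=G_{kl}/9+O^*(N^{4/3}),\qquad\Gamma_k=O^*(N^{4/3}).\tag{8}$$

### Step 5. Assembly

Rename the $4d$ cycles $L_k$, block by block, as $\mathsf Y_k,\mathsf X_k,\mathsf Y'_k,\mathsf X'_k$ with $1\le k\le d$. For $1\le i\le n$, give necklace $i$ the beads
$$\mathsf Y'_{2i-1},\ \mathsf Y'_{2i},\ \mathsf X'_{2i-1},\ \mathsf X'_{2i},\ \mathsf X_i,\ \mathsf Y_i$$
in this order, followed by tuning triangles on the spare vertices from (A4). Fix the switches of $\mathsf X_i$ and $\mathsf Y_i$ at 1, and leave the others free.

The base of each necklace has $O^*(1)$ vertices. So, in every outcome, $Q_i$ is the sum of $\mathsf X_i+\mathsf Y_i$, some of its four primed beads, and $O^*(1)$ triangles on the vertices of necklace $i$. By (8), (A1) and the symmetry of $\Omega$,
$$\mathrm{lk}(Q_i,Q_j)=\tfrac29\kappa\,\Omega_{ij}+O^*(N^{4/3})\quad(i\ne j),\qquad \mathrm{lk}(\mathsf Y'_k,\mathsf X'_k)=\tfrac19\kappa'+O^*(N^{4/3}).$$

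Here $|\Omega_{ij}|=d^{-1/2}$ and $\kappa,\kappa'\ge c\Phi$. If $N\ge(nq)^C$ with $C$ large enough, each error is at most half the absolute value of its main term. So Lemma 5 applies with $M=c\Phi$ and $\alpha=c\Phi/\sqrt n$; the probability in its hypothesis 2 is zero. Since
$$\frac{\Phi}{\sqrt n}=\frac{N^{3/2}\sqrt{\log n}}{n^2},\qquad \Phi^2=\frac{N^3\log n}{n^3},$$
Theorem 1 follows. ∎

## 5. Proof of Theorem 2

We choose the crossings of a convex drawing using a random tournament on the vertices. A dyadic decomposition, similar to the one used for ranking random tournaments [dlV], avoids a loss of logarithmic factors.

Place the vertices $0,\dots,N-1$ counterclockwise on a circle, in general position, and draw the edges as chords. Call the smaller endpoint $o(e)$ of an edge $e$ its *owner*. Let $H$ be an antisymmetric $N\times N$ matrix with independent uniform signs above the diagonal, and write $h(e,f)=H_{o(e),o(f)}$. Where $e$ and $f$ cross, put $e$ over $f$ exactly when $h(e,f)=1$. This diagram defines an embedding.

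For oriented edges $e=(e^0\to e^1)$ and $f=(f^0\to f^1)$, put
$$\iota(e,f)=\frac12\sum_{\mu,\nu\in\{0,1\}}(-1)^{\mu+\nu}\,\mathrm{sgn}(f^\nu-e^\mu).\tag{9}$$
If $e$ and $f$ have no common vertex, this is the signed intersection number of the two chords. So the sign of a crossing is $h(e,f)\iota(e,f)$, and
$$\mathrm{lk}(Q,Q')=\frac12\sum_{e\in Q,\,f\in Q'}h(e,f)\,\iota(e,f).\tag{10}$$

Write integers $0\le x,y<2^J$ with $J$ binary digits. Let $s_j(x,y)=\mathrm{sgn}(y-x)$ if the first digit in which they differ is the $j$th, and let $s_j(x,y)=0$ otherwise. Then
$$\mathrm{sgn}(y-x)=\sum_{j=1}^Js_j(x,y),\tag{11}$$
and $s_j(x,y)$ depends only on the first $j$ digits of $x$ and $y$.

We show that each of (a) and (b) holds with probability greater than $1/2$.

### Proof of (a)

Take $J=\lceil\log_2N\rceil$. Given an $n$-component link, choose symmetric signs $\sigma_{ii'}$ with $\sigma_{ii'}\mathrm{lk}(Q_i,Q_{i'})\ge0$, and put $\sigma_{ii}=0$. Let $i(e)$ be the index of the component containing $e$. By (9)–(11),
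$$\sum_{i<i'}|\mathrm{lk}(Q_i,Q_{i'})|=\frac18\sum_{j,\mu,\nu}(-1)^{\mu+\nu}\sum_{u,v}b^{j\mu\nu}_{uv}H_{uv},$$
where, summing over edges of the link,
$$b^{j\mu\nu}_{uv}=\sum_{o(e)=u,\ o(f)=v}\sigma_{i(e)i(f)}\,s_j(e^\mu,f^\nu).$$

Fix $n,j,\mu,\nu$, and write $b=b^{j\mu\nu}$. Each vertex owns at most two edges of the link, so $|b_{uv}|\le4$. The map $f\mapsto f^\nu$ is injective on the edges of the link. So, for each $e$, at most $2^{J-j}$ edges $f$ have $s_j(e^\mu,f^\nu)\ne0$. It follows that
$$\sum_{u,v}b_{uv}^2\le8N^22^{-j}.$$

The array $b$ is determined by $\sigma$ and by the following data for each of the at most two edges owned by each vertex: its component, and the first $j$ digits of its two endpoints. So at most $2^{n^2}(1+n4^j)^{2N}$ arrays are possible. By Hoeffding's inequality and a union bound, with probability at least $1-e^{-10N}$ all of them satisfy
$$\Big|\sum_{u,v}b_{uv}H_{uv}\Big|\le CN2^{-j/2}\sqrt{n^2+N(j+\log n)}.$$
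There are at most $4N^2$ choices of $(n,j,\mu,\nu)$. So, with probability greater than $1/2$, this holds for all of them. Summing over $j$ gives (a).

### Proof of (b)

With probability greater than $1/2$, for every $\ell\le N$, every submatrix of $H$ with at most $\ell$ rows and at most $\ell$ columns has norm at most
$$C\sqrt{\ell\log(eN/\ell)}.\tag{12}$$
This is the usual net argument. There are at most $(eN/\ell)^{2\ell}$ submatrices of size $\ell\times\ell$. The unit sphere of $\mathbb R^\ell$ has a $\frac14$-net with at most $9^\ell$ points. The norm of a matrix is at most twice the maximum absolute value of its bilinear form on pairs of net points. Hoeffding's inequality and a union bound now give (12).

Assume (12), and let $Q$ be a cycle with consecutive edges $e_1,\dots,e_k$. We first show that
$$\big\|\big(h(e_a,e_b)\,\iota(e_a,e_b)\big)_{a,b}\big\|\le C\sqrt{k\log(eN/k)}.\tag{13}$$
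In (9), replace the vertices of $Q$ by their ranks $0,\dots,k-1$, and apply (11) with $J=\lceil\log_2k\rceil$. Fix $j,\mu,\nu$, and put $\ell=2^{J-j}<k$. Consider the matrix with entries $h(e_a,e_b)\,s_j(e_a^\mu,e_b^\nu)$. Group its rows by the first $j$ digits of $e_a^\mu$, and its columns by the first $j$ digits of $e_b^\nu$.

A row group interacts only with the column group whose digit string differs from its own in just the $j$th digit, and $s_j$ is constant on that block. So the matrix is block diagonal after reordering. Each block has at most $\ell$ rows and $\ell$ columns. Up to sign, it is a submatrix of $H$ with each row and column used at most twice. Its norm is therefore at most twice (12). Summing over the powers of two $\ell<k$, and over $\mu,\nu$, proves (13).

Let $g_{ab}$ be the sign of the crossing at which $e_a$ passes over $e_b$, or $0$ if there is none. When $e_a$ and $e_b$ have no common vertex,
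$$g_{ab}=\tfrac12\,\iota(e_a,e_b)+\tfrac12\,h(e_a,e_b)\,\iota(e_a,e_b).$$
For each $b$, this identity can fail for at most three values of $a$, each time by $O(1)$. For any interval $I\subset\{1,\dots,k\}$, the sum $\sum_{a\in I}\iota(e_a,e_b)$ telescopes by (9), so it is $O(1)$. Together with (13), this gives
$$\sum_b\Big(\sum_{a\in I}g_{ab}\Big)^2\le Ck^2\log(eN/k).\tag{14}$$

Apply (PV) with the base point at the start of $e_1$. Two chords cross at most once. So pairs of crossings that involve fewer than four distinct edges contribute $O(k^3)$, and
$$a_2(Q)=\sum_{a<b<a'<b'}g_{aa'}\,g_{b'b}+O(k^3)=\sum_{b<a'}\Big(\sum_{a<b}g_{aa'}\Big)\Big(\sum_{b'>a'}g_{b'b}\Big)+O(k^3).$$
By Cauchy–Schwarz and (14), the last sum has absolute value at most
$$\Big(\sum_b\sum_{a'}\Big(\sum_{a<b}g_{aa'}\Big)^2\Big)^{1/2}\Big(\sum_{a'}\sum_b\Big(\sum_{b'>a'}g_{b'b}\Big)^2\Big)^{1/2}\le Ck^3\log(eN/k).$$
This proves (b). Hence some choice of $H$ satisfies both (a) and (b). ∎

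## 6. Proof of Corollary 3

By Theorem 1 with $n=q=2$, any $C\alpha^{2/3}$ vertices contain a two-component link with $|\mathrm{lk}|\ge8\alpha$. Proposition 6 with $q=2$ and $M=8\alpha$ then gives $R(n,\alpha)\le Cn^{10}\alpha^{2/3}$.

Now let $\alpha$ exceed a sufficiently large fixed power of $n$. Take $N=\lceil C(n^4\alpha^2/\log n)^{1/3}\rceil$ with $C$ large. Theorem 1 applies with $q=2$. It gives a link with all $|\mathrm{lk}(Q_i,Q_j)|\ge\alpha$ and all $|a_2(Q_i)|\ge n\alpha^2\ge\alpha$. This proves the upper bound.

For the lower bound, apply Theorem 2(a) with $N=R(n,\alpha)$. It gives $\binom n2\alpha\le C(N^{3/2}\sqrt{\log n}+nN)$, so
$$N\ge c\min\Big\{\big(n^4\alpha^2/\log n\big)^{1/3},\ n\alpha\Big\}.$$
For $\alpha\ge n$ we have $n\alpha\ge(n^4\alpha^2)^{1/3}$, and the lower bound follows. ∎
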